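\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\IM}{\mathsf{IM}}
\newcommand{\WM}{\mathsf{WM}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Calc}{\mathcal{C}}
\newcommand{\CIM}{\mathcal{C}_{\mathsf{IM}}}
\newcommand{\Idia}{\mathsf{I}_\Diamond}
\newcommand{\case}[1]{\par\smallskip\noindent\textit{Case #1.}\ }

\title{Intuitionistic Monotone Modal Logic:\\
Cut Admissibility via Finite Countermodels}
\author{Claude}
\date{Autonomous unpublished manuscript}

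\begin{document}
\maketitle

\begin{abstract}
Dalmonte and de Groot recently gave a sequent calculus for the intuitionistic
monotone modal logic $\IM$, proved it complete by syntactic cut elimination,
and deduced that $\IM$ is decidable. We give a short proof of these results.
One finite neighbourhood model, whose worlds are underivable sequents, yields
completeness, cut admissibility and decidability together, without any
preliminary structural analysis of the calculus. The construction also
establishes the finite model property, and it adapts to the logic $\WM$ and to
the extensions of $\IM$ with $\mathsf N$, $\mathsf P$, $\mathsf D$, $\mathsf T$
and $\mathsf K$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Over an intuitionistic base, necessity does not determine possibility, so a
classical modal logic usually has several intuitionistic versions. For the
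normal logic $\mathsf K$, two well-known choices are Wijesekera's
logic~\cite{Wij90}, which can be obtained by limiting the succedents of a
classical sequent calculus, and $\mathsf{IK}$, which can be obtained by reading
the standard translation in intuitionistic first-order logic~\cite{Sim94}.

Both choices have been carried over to monotone modal logic. The first leads to
the logic $\WM$~\cite{DGO20,Dal22}. The second leads to de Groot's
$\IM$~\cite{Gro25}, which adds to $\WM$ the axiom
$(\Box\top\to\Diamond\phi)\to\Diamond\phi$. The proof theory of $\IM$ was
developed by Dalmonte and de Groot~\cite{DG26}. Starting from the classical
calculi of~\cite{DLOP21}, they defined a single-succedent calculus $\CIM$ whose
sequents contain \emph{blocks}. Their main result is that $\CIM$ admits cut and
is sound and complete for $\IM$, and that $\IM$ is therefore decidable.

Their proof, the only one we know of, works by transforming derivations. It
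establishes a general identity lemma, height-preserving invertibility, and
height-preserving admissibility of four structural rules. It then removes cut,
together with two substitution rules for blocks, in a nested induction with
four parts. Decidability and completeness for neighbourhood frames each need a
further argument.

Here we replace all of this by one model construction that rests on two short
inductions. The rules for input formulas in $\CIM$ consume their principal
formula, except in the left premiss of the implication rule. This is what makes
contraction laborious to prove, but it also means that an underivable sequent
can be decomposed in finitely many steps, as long as we never move to such a
left premiss. We take the fully decomposed sequents as worlds, order them by
the formulas that can be reassembled from their components, and let each block
name a neighbourhood. No derivation is ever transformed.

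The ingredients have clear precedents. Proving cut admissibility through models
of underivable sequents goes back to Sch\"utte~\cite{Sch60}; see~\cite{Fit69}
for intuitionistic logic and~\cite{AL11,Tak18} for modal calculi. The closure
operation that defines our order is taken from Fiorentini and
Ferrari~\cite{FF18}, and our saturation condition parallels their notion of a
supported implication. Classical countermodels are read off from blocks
in~\cite{DLOP21}. Dalmonte and de Groot themselves explain their calculus
informally by viewing sequents as worlds, blocks as neighbourhoods and pruning
as the frame condition for $\IM$, and they ask whether this view can produce
countermodels~\cite[Sections~3.1 and~5]{DG26}. What we add is a construction
that does so for $\CIM$ exactly as it stands. The results are the following.
\begin{enumerate}
\item We prove that a sequent is derivable in $\CIM$ if and only if its formula
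  interpretation is a theorem of $\IM$, if and only if that interpretation has
  no countermodel of exponential size (Theorem~\ref{thm:main}).
\item We deduce the completeness, cut admissibility and decidability theorems
  of~\cite{DG26} in a few lines each.
\item We adapt the proof to the other calculi of~\cite{DG26}, and strengthen
  the frame completeness theorem of that paper to the finite model property.
\end{enumerate}
The proofs presuppose only basic facts about intuitionistic propositional
logic.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intuitionistic monotone modal logic}

The definitions and the soundness lemma in this section come
from~\cite{Dal22,Gro25,DG26}.

\subsection{The logics}

Formulas are built from proposition letters and $\bot$ using $\land$, $\lor$,
$\to$, $\Box$ and $\Diamond$. We write $\neg\phi$ for $\phi\to\bot$ and $\top$
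for $\neg\bot$.

\begin{definition}
The logic $\WM$ is axiomatised by the schemes of intuitionistic propositional
logic, modus ponens, and
\[
\mathsf{mon}_\Box\ \frac{\phi\to\psi}{\Box\phi\to\Box\psi}\qquad
\mathsf{mon}_\Diamond\ \frac{\phi\to\psi}{\Diamond\phi\to\Diamond\psi}\qquad
\mathsf{mnc}\colon\ \neg(\Box\phi\land\Diamond\neg\phi).
\]
The logic $\IM$ has the further scheme
$\Idia\colon(\Box\top\to\Diamond\phi)\to\Diamond\phi$. For
$\Ax\subseteq\{\mathsf N,\mathsf P,\mathsf D,\mathsf T,\mathsf K\}$, we obtain
$\IM\oplus\Ax$ by adding the corresponding schemes from this list:
\begin{gather*}
\mathsf N\colon\ \Box\top\qquad
\mathsf P\colon\ \Diamond\top\qquad
\mathsf D\colon\ \Box\phi\to\Diamond\phi\qquad
\mathsf T\colon\ \Box\phi\to\phi\ \text{ and }\ \phi\to\Diamond\phi\\
\mathsf K\colon\ \Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)\ \text{ and }\
\Box(\phi\to\psi)\to(\Diamond\phi\to\Diamond\psi).
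\end{gather*}
\end{definition}

All these logics are closed under the rule $\mathsf{str}$, which passes from
$\neg(\phi\land\psi)$ to $\neg(\Box\phi\land\Diamond\psi)$. To see this, apply
$\mathsf{mon}_\Diamond$ to $\psi\to\neg\phi$ and use $\mathsf{mnc}$.

\subsection{Constructive neighbourhood semantics}

\begin{definition}
A \emph{(constructive neighbourhood) frame} $(W,\leq,N)$ is a preordered set
with a family $N(w)$ of subsets of $W$ for each $w\in W$. A \emph{model} adds
an upset $V(p)$ for each letter $p$. The propositional connectives have their
usual intuitionistic Kripke clauses. Writing $\|\phi\|$ for the set of worlds
that force $\phi$, we put
\begin{align*}
w\Vdash\Box\phi&\quad\text{iff}\quad
  \text{for each $v\geq w$, some $a\in N(v)$ is included in $\|\phi\|$},\\
w\Vdash\Diamond\phi&\quad\text{iff}\quad
  \text{for each $v\geq w$, every $a\in N(v)$ meets $\|\phi\|$}.
\end{align*}
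A formula is \emph{valid} on a frame if it is forced everywhere under every
valuation. A frame is \emph{continual} if the worlds $w$ with
$N(w)\neq\emptyset$ form an upset. An \emph{$\Ax$-frame} is a continual frame
that satisfies those of the following conditions that are named in $\Ax$, for
all $w\in W$ and all $a,b\in N(w)$:
\[
(\mathsf N)\ N(w)\neq\emptyset\qquad
(\mathsf P)\ a\neq\emptyset\qquad
(\mathsf D)\ a\cap b\neq\emptyset\qquad
(\mathsf T)\ w\in a\qquad
(\mathsf K)\ a\cap b\in N(w).
\]
Condition $(\mathsf N)$ is, of course, quantified over $w$ only.
\end{definition}

\begin{lemma}\label{lem:frames}
On any frame, the valid formulas include the axioms of $\WM$ and are closed
under its rules. On an $\Ax$-frame they include all theorems of $\IM\oplus\Ax$.
\end{lemma}
\begin{proof}
Truth sets are upsets, which takes care of intuitionistic logic, and both modal
clauses are monotone in $\|\phi\|$. The axiom $\mathsf{mnc}$ is valid because
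no subset of $\|\phi\|$ meets $\|\neg\phi\|$.

For $\Idia$, let $w\Vdash\Box\top\to\Diamond\phi$, $v\geq w$ and $a\in N(v)$.
In a continual frame $v\Vdash\Box\top$, so $v\Vdash\Diamond\phi$ and $a$ meets
$\|\phi\|$. The axioms $\mathsf N$, $\mathsf P$, $\mathsf D$ and $\mathsf T$
are immediate from their conditions. For $\mathsf K$, let $a,b\in N(v)$ with
$a\subseteq\|\phi\to\psi\|$, so that $a\cap b\in N(v)$. If
$b\subseteq\|\phi\|$ then $a\cap b\subseteq\|\psi\|$, and if $a\cap b$ meets
$\|\phi\|$ then $b$ meets $\|\psi\|$. This gives the two schemes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The sequent calculus for $\IM$}

We first recall $\CIM$ and its soundness proof from~\cite{DG26}. The new
argument is in Section~\ref{sec:model}, and its consequences are drawn in
Section~\ref{sec:cut}.

\subsection{The calculus $\CIM$}

\begin{definition}
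A \emph{marked formula} is an \emph{input formula} $\phi^\bullet$ or an
\emph{output formula} $\phi^\circ$. A \emph{block} is an expression
$\{\Delta\}$, where $\Delta$ consists of at most one marked formula. The blocks
$\{\ \}$ and $\{\phi^\bullet\}$ are \emph{input blocks}, and $\{\phi^\circ\}$
is an \emph{output block}. A \emph{sequent} is a finite multiset
$\Gamma=\Lambda,\Pi$, where $\Lambda$ consists of input formulas and input
blocks, and the \emph{output} $\Pi$ is empty, an output formula or an output
block. The \emph{pruning} $\Gamma^\downarrow$ is $\Lambda,\{\ \}$ if $\Pi$ is a
block, and $\Lambda$ otherwise.
\end{definition}

The letter $\Lambda$ always denotes a sequent with empty output. We write
$x\in\Gamma$ if $x$ is a member of the multiset $\Gamma$; the formulas inside
blocks do not count as members. The \emph{support} of $\Gamma$ is the set of
its members.

\begin{definition}
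Put $\iota(\phi^\bullet)=\iota(\phi^\circ)=\phi$ and
\[
\iota(\{\ \})=\Box\top,\qquad \iota(\{\phi^\bullet\})=\Box\phi,\qquad
\iota(\{\phi^\circ\})=\Diamond\phi,\qquad \iota(\emptyset)=\bot.
\]
The \emph{formula interpretation} of $\Gamma=\Lambda,\Pi$ is
$i(\Gamma)=\lambda\to\iota(\Pi)$, where $\lambda=\bigwedge_{x\in\Lambda}\iota(x)$.
Conjunctions are taken in some fixed order, and the empty one is $\top$.
\end{definition}

In the same way, $\delta$, $\sigma$ and $\theta$ denote the conjunctions
belonging to output-free $\Delta$, $\Sigma$ and $\Theta$. The calculus $\CIM$
is shown in Figure~\ref{fig:rules}. It has no rules of weakening, contraction
or cut.

\begin{figure}[ht]
\begin{gather*}
\bot^\bullet\ \frac{}{\Gamma,\bot^\bullet}\qquad
\mathsf{id}\ \frac{}{\Lambda,p^\bullet,p^\circ}\qquad
{\land^\bullet}\ \frac{\Gamma,\phi^\bullet,\psi^\bullet}
                      {\Gamma,(\phi\land\psi)^\bullet}\qquad
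{\land^\circ}\ \frac{\Lambda,\phi^\circ\qquad\Lambda,\psi^\circ}
                    {\Lambda,(\phi\land\psi)^\circ}\\[1.5ex]
{\lor^\bullet}\ \frac{\Gamma,\phi^\bullet\qquad\Gamma,\psi^\bullet}
                     {\Gamma,(\phi\lor\psi)^\bullet}\qquad
{\lor^\circ}\ \frac{\Lambda,\phi^\circ}{\Lambda,(\phi\lor\psi)^\circ}\qquad
{\lor^\circ}\ \frac{\Lambda,\psi^\circ}{\Lambda,(\phi\lor\psi)^\circ}\\[1.5ex]
{\to^\bullet}\ \frac{\Gamma^\downarrow,(\phi\to\psi)^\bullet,\phi^\circ
                     \qquad\Gamma,\psi^\bullet}
                    {\Gamma,(\phi\to\psi)^\bullet}\qquad
{\to^\circ}\ \frac{\Lambda,\phi^\bullet,\psi^\circ}
                  {\Lambda,(\phi\to\psi)^\circ}\\[1.5ex]
\Box^\bullet\ \frac{\Gamma,\{\phi^\bullet\}}{\Gamma,\Box\phi^\bullet}\qquad
\Box^\circ\ \frac{\Delta,\phi^\circ}{\Lambda,\{\Delta\},\Box\phi^\circ}\qquad
\Diamond^\bullet\ \frac{\phi^\bullet,\Delta}
                       {\Gamma,\Diamond\phi^\bullet,\{\Delta\}}\qquad
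\Diamond^\circ\ \frac{\Lambda,\{\phi^\circ\}}{\Lambda,\Diamond\phi^\circ}
\end{gather*}
\caption{The calculus $\CIM$ of~\cite{DG26}.}\label{fig:rules}
\end{figure}

Call a rule \emph{sound} for a logic if the interpretation of its conclusion is
a theorem whenever the interpretations of its premisses are.

\begin{proposition}\label{prop:sound}
The rules of $\CIM$ are sound for every logic $\IM\oplus\Ax$.
\end{proposition}
\begin{proof}
The rules $\Box^\bullet$ and $\Diamond^\circ$ do not change the interpretation.
For $\Box^\circ$ use $\mathsf{mon}_\Box$. For $\Diamond^\bullet$ use
$\mathsf{str}$ if $\{\Delta\}$ is an input block, and $\mathsf{mon}_\Diamond$
otherwise. What remains is intuitionistic reasoning, except for $\to^\bullet$
with $\Gamma=\Lambda,\{\chi^\circ\}$. There the premisses give
$\lambda\land\Box\top\land(\phi\to\psi)\to\phi$ and
$\lambda\land\psi\to\Diamond\chi$. Hence
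$\lambda\land(\phi\to\psi)\to(\Box\top\to\Diamond\chi)$, and $\Idia$ gives the
conclusion.
\end{proof}

\subsection{The countermodel construction}\label{sec:model}

Fix an underivable sequent $\Gamma_0$, and let $S$ be the set of subformulas of
$i(\Gamma_0)$. An \emph{$S$-sequent} is a sequent all of whose formulas, inside
or outside blocks, belong to $S$.

\begin{definition}
The \emph{closure} $\Cl(\Gamma)$ is the least set of formulas that
\begin{itemize}
\item contains $\iota(x)$ for every $x\in\Gamma^\downarrow$;
\item contains $\phi\land\psi$ whenever it contains $\phi$ and $\psi$;
\item contains $\phi\lor\psi$, $\psi\lor\phi$ and $\phi\to\psi$ whenever it
  contains $\psi$.
\end{itemize}
A sequent $\Gamma$ is \emph{saturated} if it is underivable and, for every
$\chi^\bullet\in\Gamma$, the formula $\chi$ is a proposition letter, a
$\Diamond$-formula, or an implication $\phi\to\psi$ for which
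$\Gamma^\downarrow,\phi^\circ$ is underivable.
\end{definition}

\begin{definition}\label{def:model}
Group the saturated $S$-sequents by support, and let $W$ contain one sequent
from each group. Put
\[
[\phi^\bullet]=\{w\in W\mid\phi\in\Cl(w)\},\qquad
[\phi^\circ]=\{w\in W\mid w^\downarrow,\phi^\circ\text{ is underivable}\}.
\]
For a multiset $\Delta$ of marked formulas let
$[\Delta]=\bigcap_{x\in\Delta}[x]$, which is $W$ if $\Delta$ is empty. The
model $(W,\leq,N,V)$ is given by
\[
w\leq v\ \text{ iff }\ \Cl(w)\subseteq\Cl(v),\qquad
N(w)=\big\{\,[\Delta]\ \big|\ \{\Delta\}\in w\,\big\},\qquad
V(p)=[p^\bullet].
\]
\end{definition}

Each set $[\phi^\bullet]$ is an upset, so this is indeed a model. If $|S|=n$,
then there are $2n+1$ possible input members and $2n+1$ possible outputs, so
$|W|\leq(2n+1)2^{2n+1}$. The frame is continual. Indeed, a world $w$ has a
block exactly when $w^\downarrow$ has one, and by saturation this happens
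exactly when $\Cl(w)$ contains a $\Box$-formula.

\begin{lemma}[Saturation]\label{lem:sat}
For every underivable $S$-sequent $\Gamma$ there is a world $\Gamma^*\in W$
with the same output as $\Gamma$ such that $\Cl(\Gamma)\subseteq\Cl(\Gamma^*)$.
\end{lemma}
\begin{proof}
We use induction on the total length of the input formulas outside blocks. If
$\Gamma$ is saturated, take the world with the same support. Otherwise some
$\chi^\bullet\in\Gamma$ violates the definition, and $\chi\neq\bot$ since
$\Gamma$ is underivable.

If $\chi$ is a conjunction, a disjunction or a $\Box$-formula, then $\Gamma$ is
the conclusion of the input rule for $\chi$, and we let $\Gamma'$ be an
underivable premiss. If $\chi=\phi\to\psi$, then the violation says that
$\Gamma^\downarrow,\phi^\circ$ is derivable. This is the left premiss of
$\to^\bullet$, so the right premiss $\Gamma'$ is underivable.

In each case $\Gamma'$ is an $S$-sequent of smaller measure with the same
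output. The only member that was removed is $\chi^\bullet$, and
$\chi\in\Cl(\Gamma')$. Thus $\Cl(\Gamma)\subseteq\Cl(\Gamma')$, and we apply
the induction hypothesis to $\Gamma'$.
\end{proof}

We shall use two immediate consequences. First, $\Gamma^*\in[x]$ for every
marked formula $x\in\Gamma$; for $x=\phi^\circ$ the reason is that
$(\Gamma^*)^\downarrow,\phi^\circ$ is $\Gamma^*$ itself. Second, if $w\in W$
and $\Gamma$ includes $w^\downarrow$, then $w\leq\Gamma^*$.

\begin{lemma}\label{lem:nbhd}
Let $w\in W$ and $\phi\in S$.
\begin{enumerate}
\item If $\Box\phi\in\Cl(w)$, then some $a\in N(w)$ is included in
  $[\phi^\bullet]$, or else $\phi=\top$ and $N(w)\neq\emptyset$.
\item If $\Diamond\phi\in\Cl(w)$, then every $a\in N(w)$ meets $[\phi^\bullet]$.
\item If $\Box\phi^\circ\in w$, then every $a\in N(w)$ meets $[\phi^\circ]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By saturation, $\Box\phi$ is the interpretation of a block of
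$w^\downarrow$. So either $\{\phi^\bullet\}\in w$, or $\phi=\top$ and $w$ has a
block.

(2) The assumption means that $\Diamond\phi^\bullet\in w$. Let $a=[\Delta]$
with $\{\Delta\}\in w$. Since $w$ is underivable, so is the premiss
$\phi^\bullet,\Delta$ of $\Diamond^\bullet$. Then
$(\phi^\bullet,\Delta)^*\in a\cap[\phi^\bullet]$.

(3) Likewise, the premiss $\Delta,\phi^\circ$ of $\Box^\circ$ is underivable,
and $(\Delta,\phi^\circ)^*\in a\cap[\phi^\circ]$.
\end{proof}

\begin{lemma}[Truth lemma]\label{lem:truth}
Let $\phi\in S$ and $w\in W$.
\begin{itemize}
\item[(a)] If $w\in[\phi^\bullet]$, then $w\Vdash\phi$.
\item[(b)] If $w\in[\phi^\circ]$, then $w\nVdash\phi$.
\end{itemize}
\end{lemma}
\begin{proof}
We prove both claims for all worlds by induction on $\phi$.

\case{$\phi=p$ or $\phi=\bot$}
Here $w\in[\phi^\bullet]$ means that $\phi^\bullet\in w$. For $\bot$ this is
impossible because $w$ is underivable, and (b) is trivial. For $p$, (a) is the
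definition of $V$. If $w\Vdash p$, then $w^\downarrow,p^\circ$ is an instance
of $\mathsf{id}$, which gives (b).

\case{$\phi=\psi\land\chi$ or $\phi=\psi\lor\chi$}
(a) By saturation $\phi^\bullet\notin w$. So $\Cl(w)$ contains both of
$\psi,\chi$ in the first case, and one of them in the second.
(b) By $\land^\circ$ and $\lor^\circ$, the world $w$ lies in one of
$[\psi^\circ],[\chi^\circ]$ in the first case, and in both in the second.
Each time the induction hypothesis gives the claim.

\case{$\phi=\psi\to\chi$}
(a) Let $v\geq w$. Then $\phi\in\Cl(v)$, so $\chi\in\Cl(v)$ or
$\phi^\bullet\in v$. In the latter case $v\in[\psi^\circ]$ by saturation. Hence
$v\Vdash\chi$ or $v\nVdash\psi$.
(b) By $\to^\circ$, the sequent $\Gamma=w^\downarrow,\psi^\bullet,\chi^\circ$
is underivable. The world $\Gamma^*\geq w$ lies in
$[\psi^\bullet]\cap[\chi^\circ]$, so it forces $\psi$ but not $\chi$.

\case{$\phi=\Box\psi$}
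(a) We have $[\psi^\bullet]\subseteq\|\psi\|$ and $\|\top\|=W$. So by
Lemma~\ref{lem:nbhd}(1), every $v\geq w$ has a neighbourhood included in
$\|\psi\|$.
(b) Let $v=(w^\downarrow,\Box\psi^\circ)^*$. Then $v\geq w$, and by
Lemma~\ref{lem:nbhd}(3) every neighbourhood of $v$ contains a world that does
not force $\psi$.

\case{$\phi=\Diamond\psi$}
(a) By Lemma~\ref{lem:nbhd}(2), every neighbourhood of every $v\geq w$ meets
$[\psi^\bullet]\subseteq\|\psi\|$.
(b) By $\Diamond^\circ$, the sequent $\Gamma=w^\downarrow,\{\psi^\circ\}$ is
underivable. The world $\Gamma^*\geq w$ has the output $\{\psi^\circ\}$, hence
the neighbourhood $[\psi^\circ]$, which is disjoint from $\|\psi\|$.
\end{proof}

\begin{proposition}\label{prop:counter}
The world $\Gamma_0^*$ does not force $i(\Gamma_0)$.
\end{proposition}
\begin{proof}
Write $\Gamma_0=\Lambda,\Pi$. By Lemma~\ref{lem:truth}(a), $\Gamma_0^*$ forces
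$\iota(x)$ for each $x\in\Lambda$. It remains to see that it does not force
$\iota(\Pi)$. This is trivial if $\Pi$ is empty, and follows from
Lemma~\ref{lem:truth}(b) if $\Pi=\phi^\circ$. If $\Pi=\{\phi^\circ\}$, then
$[\phi^\circ]$ is a neighbourhood of $\Gamma_0^*$ disjoint from $\|\phi\|$.
\end{proof}

\subsection{Completeness, cut admissibility and decidability}\label{sec:cut}

\begin{theorem}[Soundness and completeness]\label{thm:main}
Let $\Gamma$ be a sequent, and let $n$ be the number of subformulas of
$i(\Gamma)$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is derivable in $\CIM$;
\item $i(\Gamma)$ is a theorem of $\IM$;
\item $i(\Gamma)$ is valid on all continual frames;
\item $i(\Gamma)$ is valid on all continual frames with at most
  $(2n+1)2^{2n+1}$ worlds.
\end{enumerate}
In particular, $\phi$ is a theorem of $\IM$ if and only if $\phi^\circ$ is
derivable in $\CIM$.
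\end{theorem}
\begin{proof}
Proposition~\ref{prop:sound} gives (1)$\Rightarrow$(2), Lemma~\ref{lem:frames}
gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial.
Proposition~\ref{prop:counter} gives the contrapositive of (4)$\Rightarrow$(1).
For the last claim, note that $i(\phi^\circ)=\top\to\phi$.
\end{proof}

\begin{corollary}[Cut admissibility]\label{cor:cut}
Derivability in $\CIM$ is closed under the following rules, where $\Lambda$ in
$\mathsf{sub}^\bullet$ and $\Delta$ in $\mathsf{sub}^\circ$ consist of at most
one marked formula:
\[
\mathsf{cut}\ \frac{\Lambda,\phi^\circ\qquad\phi^\bullet,\Gamma}{\Lambda,\Gamma}
\qquad
\mathsf{sub}^\bullet\ \frac{\Lambda,\phi^\circ\qquad\{\phi^\bullet\},\Gamma}
                           {\{\Lambda\},\Gamma}
\qquad
\mathsf{sub}^\circ\ \frac{\Lambda,\{\phi^\circ\}\qquad\phi^\bullet,\Delta}
                         {\Lambda,\{\Delta\}}
\]
\end{corollary}
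\begin{proof}
By Theorem~\ref{thm:main}, every sound rule is admissible, and $\mathsf{cut}$
is sound by intuitionistic reasoning. For $\mathsf{sub}^\bullet$, apply
$\Box^\circ$ and $\Box^\bullet$ to the two premisses and cut on $\Box\phi$. For
$\mathsf{sub}^\circ$, apply $\Diamond^\circ$ and $\Diamond^\bullet$ and cut on
$\Diamond\phi$.
\end{proof}

Weakening and contraction are sound as well, so they too are admissible.

\begin{corollary}[Decidability]\label{cor:dec}
Theoremhood in $\IM$ and derivability in $\CIM$ are decidable.
\end{corollary}
\begin{proof}
Condition (4) of Theorem~\ref{thm:main} can be checked by finite enumeration.
\end{proof}

\begin{remark}
One also obtains a terminating proof search. By Theorem~\ref{thm:main},
derivability depends only on the support. We may therefore search backwards on
supports, using as steps the supports of rule instances. A given support is the
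conclusion of finitely many steps, each determined by the rule, its principal
members and whether these are repeated. Only finitely many supports can be
reached, since the rules introduce only subformulas. A smallest proof repeats
no support on a branch, so the search that abandons a branch at a repetition is
both complete and terminating.
\end{remark}

\subsection{The calculus for $\WM$}

The calculus $\Calc_{\WM}$ of~\cite{DG26} differs from $\CIM$ in that the rule
$\to^\bullet$ uses \emph{thinning}, $(\Lambda,\Pi)^\Downarrow=\Lambda$, in
place of pruning.

\begin{theorem}
Theorem~\ref{thm:main} and its corollaries hold for $\Calc_{\WM}$, $\WM$ and
arbitrary frames.
\end{theorem}
\begin{proof}
With thinning, $\to^\bullet$ is sound without $\Idia$. Replace $\downarrow$ by
$\Downarrow$ throughout Section~\ref{sec:model}. Only the proof of continuality
relied on the empty block that pruning leaves behind, so everything else
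stands.
\end{proof}

The two logics differ already on $\Box$-free formulas~\cite{Gro25,DG26}. In
$\IM$, the rule $\mathsf{str}$ gives $\Box\top\to\neg\Diamond\bot$, hence
$\neg\neg\Diamond\bot\to(\Box\top\to\Diamond\bot)$, hence
$\neg\neg\Diamond\bot\to\Diamond\bot$. The last formula fails on the
two-element chain $w<v$ with $N(w)=\{W\}$ and $N(v)=\emptyset$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions}

The calculi of~\cite{DG26} for extensions of $\IM$ add rules that act on
blocks. Section~\ref{sec:model} used nothing about derivability except closure
under the rules of Figure~\ref{fig:rules}, so it applies to these calculi too.
Our task is to obtain the frame conditions.

\subsection{Extensions without $\mathsf K$}\label{sec:noK}

Consider the following rules, where $\Delta$ and $\Sigma$ are single marked
formulas:
\[
\mathsf n\ \frac{\Gamma,\{\ \}}{\Gamma}\qquad
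\mathsf p\ \frac{\Delta}{\Gamma,\{\Delta\}}\qquad
\mathsf d\ \frac{\Delta,\Sigma}{\Gamma,\{\Delta\},\{\Sigma\}}\qquad
\mathsf t\ \frac{\Gamma,\{\Delta\}^\downarrow,\Delta}{\Gamma,\{\Delta\}}
\]
For $\Ax\subseteq\{\mathsf N,\mathsf P,\mathsf D,\mathsf T\}$, the calculus
$\Calc_{\IM\oplus\Ax}$ extends $\CIM$ with the rules matching the axioms in
$\Ax$, and also with $\mathsf p$ if $\mathsf D\in\Ax$.

\begin{proposition}\label{prop:sound-ext}
The added rules are sound for $\IM\oplus\Ax$.
\end{proposition}
\begin{proof}
For $\mathsf n$ this is clear. For $\mathsf p$, from $i(\Delta)$ we get
$i(\top^\bullet,\Delta)$, and then $i(\Gamma,\Diamond\top^\bullet,\{\Delta\})$
by soundness of $\Diamond^\bullet$. The conjunct $\Diamond\top$ is a theorem,
either by $\mathsf P$ or by $\mathsf D$ and $\Idia$. For $\mathsf d$ we may
assume $\Delta=\phi^\bullet$. Soundness of $\Diamond^\bullet$ gives
$i(\Gamma,\Diamond\phi^\bullet,\{\Sigma\})$, and $\mathsf D$ lets us replace
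the conjunct $\Diamond\phi$ by $\Box\phi$. For $\mathsf t$ with
$\Delta=\phi^\bullet$, use $\Box\phi\to\phi$. With $\Delta=\phi^\circ$, the
premiss gives $\lambda\to(\Box\top\to\phi)$, so $\phi\to\Diamond\phi$ and
$\Idia$ yield $\lambda\to\Diamond\phi$.
\end{proof}

\begin{theorem}\label{thm:noK}
For $\Ax\subseteq\{\mathsf N,\mathsf P,\mathsf D,\mathsf T\}$,
Theorem~\ref{thm:main} and its corollaries hold for $\Calc_{\IM\oplus\Ax}$,
$\IM\oplus\Ax$ and $\Ax$-frames.
\end{theorem}
\begin{proof}
We impose two more requirements on a saturated sequent $\Gamma$:
\begin{itemize}
\item if $\mathsf N\in\Ax$, then $\Gamma$ has a block;
\item if $\mathsf T\in\Ax$, then $\phi\in\Cl(\Gamma)$ whenever
  $\{\phi^\bullet\}\in\Gamma$.
\end{itemize}
In Lemma~\ref{lem:sat}, secure these before starting the induction, by applying
$\mathsf n$ backwards once and $\mathsf t$ backwards once to each block
$\{\phi^\bullet\}$, if these rules are present. This keeps the sequent
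underivable, keeps its output, and does not shrink its closure. If
$\mathsf T\in\Ax$, also follow each backward step with $\Box^\bullet$ by one
with $\mathsf t$. The combined step replaces $\Box\phi^\bullet$ by
$\{\phi^\bullet\},\phi^\bullet$, so the measure still decreases. The
requirements persist, because closures only grow, blocks are never removed, and
no other step creates a block.

The rest of Section~\ref{sec:model} is unchanged, so it remains to check the
frame conditions at a world $w$.

\case{$\mathsf N$}
The world $w$ has a block.

\case{$\mathsf P$}
Let $\{\Delta\}\in w$. If $\Delta$ is empty, then $w\in[\Delta]$. Otherwise
$\Delta$ is underivable by $\mathsf p$, and $\Delta^*\in[\Delta]$.

\case{$\mathsf D$}
Let $\{\Delta\},\{\Sigma\}\in w$. If these blocks are distinct and nonempty,
then $\Delta,\Sigma$ is underivable by $\mathsf d$, and
$(\Delta,\Sigma)^*\in[\Delta]\cap[\Sigma]$. Otherwise the intersection is
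$[\Delta]$ or $[\Sigma]$, and the previous case applies.

\case{$\mathsf T$}
For input blocks $\{\Delta\}\in w$ we have $w\in[\Delta]$ by saturation. If
$\{\phi^\circ\}\in w$, then the premiss of $\mathsf t$ for this block is
$w^\downarrow,\phi^\circ$. It is underivable, that is, $w\in[\phi^\circ]$.
\end{proof}

\subsection{Extensions with $\mathsf K$}

For $\mathsf K$, a block may hold any finite multiset of marked formulas, while
a sequent still has at most one output formula in total. For a nonempty
multiset $\Theta$ of input formulas, put $\iota(\{\Theta\})=\Box\theta$ and
$\iota(\{\Theta,\psi^\circ\})=\Diamond(\theta\to\psi)$. Pruning still replaces
the output block by $\{\ \}$. The calculus $\Calc_{\IM\oplus\mathsf K}$ has the
rules of Figure~\ref{fig:rules}, read for these blocks, and the rule
\[
\mathsf k\ \frac{\Gamma,\{\Delta,\Sigma\}}{\Gamma,\{\Delta\},\{\Sigma\}}.
\]
The substitution rules, with $\Lambda$ block-free in the first and $\Delta$
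block-free in the second, become
\[
\mathsf{sub}^\bullet\
\frac{\Lambda,\phi^\circ\qquad\{\phi^\bullet,\Sigma\},\Gamma}
     {\{\Lambda,\Sigma\},\Gamma}
\qquad\qquad
\mathsf{sub}^\circ\
\frac{\Lambda,\{\Sigma,\phi^\circ\}\qquad\phi^\bullet,\Delta}
     {\Lambda,\{\Sigma,\Delta\}}.
\]

\begin{proposition}\label{prop:sound-K}
The rules of $\Calc_{\IM\oplus\mathsf K}$ and both substitution rules are sound
for $\IM\oplus\Ax$ whenever $\mathsf K\in\Ax$.
\end{proposition}
\begin{proof}
The proof of Proposition~\ref{prop:sound} still applies. For $\Diamond^\bullet$
with $\Delta=\Theta,\psi^\circ$, use $\mathsf{mon}_\Diamond$ on
$\phi\to(\theta\to\psi)$.

In $\mathsf k$ we may assume that $\Delta$ has no output. By
$\mathsf{mon}_\Box$ and $\mathsf K$, the intuitionistic theorems
$\delta\to(\sigma\to\delta\land\sigma)$ and
$\delta\to((\delta\land\theta\to\psi)\to(\theta\to\psi))$ give
\[
\Box\delta\land\Box\sigma\to\Box(\delta\land\sigma)
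\qquad\text{and}\qquad
\Box\delta\land\Diamond(\delta\land\theta\to\psi)\to\Diamond(\theta\to\psi).
\]
These cover output-free $\Sigma$ and $\Sigma=\Theta,\psi^\circ$, respectively.

For $\mathsf{sub}^\bullet$, monotonicity turns $\lambda\to\phi$ into
$\Box(\lambda\land\sigma)\to\Box(\phi\land\sigma)$ and
$\Diamond(\phi\land\theta\to\psi)\to\Diamond(\lambda\land\theta\to\psi)$, which
cover the same two cases. For $\mathsf{sub}^\circ$, the right premiss gives
$i((\sigma\to\phi)^\bullet,\Sigma,\Delta)$, hence
$i(\Diamond(\sigma\to\phi)^\bullet,\{\Sigma,\Delta\})$ by soundness of
$\Diamond^\bullet$. Combine this with $\lambda\to\Diamond(\sigma\to\phi)$ from
the left premiss.
\end{proof}

\begin{theorem}\label{thm:K}
A sequent $\Gamma$ is derivable in $\Calc_{\IM\oplus\mathsf K}$ if and only if
$i(\Gamma)$ is a theorem of $\IM\oplus\mathsf K$. Consequently $\mathsf{cut}$,
$\mathsf{sub}^\bullet$ and $\mathsf{sub}^\circ$ are admissible.
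\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sound-K} and Lemma~\ref{lem:frames}, it suffices to
refute $i(\Gamma_0)$ on a $\{\mathsf K\}$-frame when $\Gamma_0$ is underivable.
We repeat Section~\ref{sec:model} with two changes. To keep $W$ finite, an
$S$-sequent may contain a block with several formulas only if that block occurs
in $\Gamma_0$. This is harmless, since Lemma~\ref{lem:sat} and the sequents to
which we apply it introduce no new blocks of this kind. Next, $N(w)$ now
consists of the sets
\[
[\Delta_1]\cap\dots\cap[\Delta_m]=[\Delta_1,\dots,\Delta_m],
\]
where $m\geq1$ and $\{\Delta_1\},\dots,\{\Delta_m\}$ are distinct blocks of
$w$. The frame satisfies $(\mathsf K)$, and it is continual as before.

In Lemma~\ref{lem:nbhd}(1), the formula $\phi$ may now be the conjunction of a
larger input block $\{\Theta\}\in w$. Then $[\Theta]\subseteq[\phi^\bullet]$,
since closures are closed under conjunction. For (2) and (3), let $a=[\Delta]$
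with $\Delta=\Delta_1,\dots,\Delta_m$ as above. Applying $\mathsf k$ backwards
$m-1$ times turns $w$ into an underivable sequent that contains $\{\Delta\}$
and has the same formulas outside blocks. So $\phi^\bullet,\Delta$ and
$\Delta,\phi^\circ$, respectively, are underivable, and we conclude as before.

The truth lemma follows word for word. In Proposition~\ref{prop:counter} there
is one new case, $\Pi=\{\Theta,\psi^\circ\}$. Every world in the neighbourhood
$[\Theta,\psi^\circ]$ of $\Gamma_0^*$ forces $\theta$ but not $\psi$, so
$\Gamma_0^*\nVdash\Diamond(\theta\to\psi)$.
\end{proof}

Combining the two adaptations gives the frame completeness theorem
of~\cite[Section~2.3]{DG26}, now with finite frames.

\begin{theorem}[Finite model property]
Let $\Ax\subseteq\{\mathsf N,\mathsf P,\mathsf D,\mathsf T,\mathsf K\}$. A
formula is a theorem of $\IM\oplus\Ax$ if and only if it is valid on all frames
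that validate $\Idia$ and $\Ax$, if and only if it is valid on all finite
$\Ax$-frames.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:frames} and Theorem~\ref{thm:noK}, it remains to refute a
non-theorem $\phi$ on a finite $\Ax$-frame when $\mathsf K\in\Ax$. Extend
$\Calc_{\IM\oplus\mathsf K}$ with $\mathsf n$ if $\mathsf N\in\Ax$, with
$\mathsf t$ if $\mathsf T\in\Ax$, and with $\mathsf p$ for blocks of any size
if $\mathsf P$ or $\mathsf D$ is in $\Ax$. These rules are sound by the proof
of Proposition~\ref{prop:sound-ext}, so $\Gamma_0=\phi^\circ$ is underivable.

Build the model of Theorem~\ref{thm:K}. The blocks of its worlds have at most
one formula, so we can use the saturation of Theorem~\ref{thm:noK}. Conditions
$(\mathsf N)$ and $(\mathsf T)$, when required, hold as in that theorem and
survive taking intersections. If $\mathsf p$ is present, take a neighbourhood
$[\Delta]$ with $\Delta=\Delta_1,\dots,\Delta_m$ as above. Then $\Delta$ is
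underivable by $\mathsf k$ and $\mathsf p$, so $\Delta^*\in[\Delta]$. This is
$(\mathsf P)$, and together with $(\mathsf K)$ it gives $(\mathsf D)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Completeness, cut admissibility and decidability for $\CIM$ all follow from a
saturation lemma and a truth lemma for one finite model. The structural rules
come out as consequences of completeness, and each additional block rule
corresponds to a condition on the neighbourhoods.

Being semantic, the proof supplies no local cut reductions, and it does not
recover the height bounds in the auxiliary lemmas of~\cite{DG26}. Moreover, our
countermodel draws on all underivable sequents over a set of subformulas. It
would be interesting to know whether a smaller one can be extracted from a
single failed proof search, and whether this leads to optimal complexity bounds
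for $\IM$ and its extensions.

\end{document}
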